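# Interacting Frobenius Algebras with One Euler Rule are Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ZX-calculus describes quantum theory by a pair of interacting Frobenius algebras. For qubits it becomes complete once the Euler decomposition is added to the stabiliser rules. In higher dimensions the known complete calculi rely on a further algebra, the W-node, or on wires of several dimensions. We show that neither is needed. For every $d\ge3$, the spider laws, the Hopf algebra laws and one equation scheme on a single wire present the PROP of all linear maps between powers of $\mathbb C^d$. The scheme rewrites the first two rows of a product $XZX$ as $ZXZ$, and its shape does not depend on $d$. Spiders are labelled by arbitrary vectors, and there is no Hadamard generator or colour change rule. The result holds over every algebraically closed field. It follows that the calculus with unitary phases is completed by equations between cycle-free diagrams with at most two ends.

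## 1 Introduction

A pair of strongly complementary observables is described by two Frobenius algebras whose halves recombine into Hopf algebras [6]. This structure underlies the ZX-calculus. Duncan and Dunne [10] studied it in arbitrary dimension, in order to learn what a higher dimensional ZX-calculus needs and to clarify when it is complete. They singled out two features of the qubit theory as still lacking an abstract account: the Hadamard transform and the Euler decomposition.

For qubits the picture is now clear. The Euler decomposition was first used to prove the calculus incomplete [17]. Complete axiomatisations followed [11, 12]. Vilmart [19] then showed that, apart from a rule for scalars, it suffices to add the Euler equation $ZXZ=XZX$ to the stabiliser rules. This equation had been proposed as an axiom in [8], and Vilmart's system has recently been made minimal [18].

In higher dimensions there are complete calculi for the stabiliser fragment in odd prime dimension [4, 20], and for unitary circuits with control as a primitive [3]. For arbitrary linear maps there are the ZXW-calculus [16] and the ZW-calculus [9], both of which take the W-node as a generator. Poór, Shaikh and Wang [15] gave a complete calculus with only Z and X spiders. It uses wires of all dimensions at once, and its completeness is obtained by translating the ZW axioms.

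Is there an analogue of Vilmart's theorem when $d>2$? The obvious attempt fails: a product $ZXZ$ has only $3d-2$ parameters, and a typical $XZX$ is not of this form. However, the first *two rows* of $ZXZ$ have $2d$ independent parameters, which is exactly the number in a $2\times d$ matrix. So the Euler equation survives on two rows. Our main result, Theorem 3.3, is that for $d\geq 3$ this equation completes the theory of interacting Frobenius algebras. As in [15, 16], spiders carry arbitrary complex labels. Section 9 gives the consequence for unitary phases.

The proof is direct and uses no earlier completeness theorem. We cut each wire into two-valued pieces and use the Euler rule to let such a piece control a label (Sections 4 and 5). Controlled labels can be added, and they generate a commutative ring (Sections 6 and 7). We then find all the points of this ring, which yields a normal form (Section 8).

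Sums and products of controlled diagrams come from Jeandel, Perdrix and Vilmart [13], and their ring structure in the ZXW-calculus was studied by Agnew, Yeh and Yeung [1]. The addition is that of the W-algebra [7]. Those works have powerful axioms at their disposal, whereas here the required laws must be derived from an equation on one wire.

## 2 Background

We assume familiarity with PROPs and with the spider theorem for special commutative Frobenius algebras [10, 14].

**Definition 2.1.** The PROP $\mathbf{IF}$ has *green* generators $(\delta,\epsilon,\mu,\eta)$ and *red* generators $(\delta',\epsilon',\mu',\eta')$, subject to the following equations.

- **(F)** Each colour is a commutative Frobenius algebra, and the green one is special.
- **(H)** $(\delta,\epsilon,\mu',\eta')$ is a Hopf algebra, with antipode $s=(\epsilon\mu\otimes\mathrm{id})\circ(\mathrm{id}\otimes\delta'\eta')$.

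This is the phase-free theory of [10], normalised so that the bialgebra laws hold without scalars. We do not require the red algebra to be special, and we do not use the dagger.

We write diagrams in an index notation, similar in spirit to that of [2]. It is purely syntactic, and is valid in any PROP receiving a morphism from $\mathbf{IF}$.

A *weight* in variables $x_1,\dots,x_n$ is a morphism $n\to0$. Discarding inputs with $\epsilon$ lets us regard it as a weight in more variables. This loses nothing, since $\epsilon\eta'=\mathrm{id}_0$. The *product* of two weights is formed by copying the variables with $\delta$, and makes the weights a commutative monoid. The *sum* $\sum_t f$ is formed by plugging $\eta$ into the input $t$. Sums commute with each other, and with factors that do not contain the summed variable.

An integer linear form in the variables denotes a morphism $n\to1$ built from $\delta,\epsilon,\mu',\eta',s$. By (H) these are comonoid homomorphisms, and they compose as integer matrices [5, Prop. 3.7]. We may therefore substitute forms for variables and simplify them as usual. Substitution commutes with products, and with sums over other variables.

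Write $\langle x=y\rangle$ for the weight $\epsilon\mu$. If $t$ does not occur in the form $\ell$, the spider theorem gives
$$\langle t=\ell\rangle f(t)=\langle t=\ell\rangle f(\ell),\qquad \sum_t\langle t=\ell\rangle f(t)=f(\ell).$$
The definition of $s$ and the red Frobenius law give $\langle x=y\rangle=\epsilon'(x-y)$. Hence an equation inside $\langle\ \rangle$ may be rearranged. Summing $\langle r=\ell\pm t\rangle f(r)$ over $r$ and $t$ in both orders gives
$$\sum_t f(\ell\pm t)=\sum_t f(t).$$

Bending the outputs with $\epsilon\mu$ is a bijection from morphisms $n\to m$ to weights in $m+n$ variables. It turns tensor into product, and composition into a sum over the shared wires. The weight of each generator is a product of equalities. For example, $\delta'=(\mu'\otimes s)\circ(\mathrm{id}\otimes\delta\eta)$ has weight $\langle y_1+y_2=x\rangle$.

## 3 The Standard Model and the Euler Rule

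Fix an algebraically closed field $k$ and an integer $d\ge3$, and put $G=\mathbb Z_d$. A *label* is a function $\psi:G\to k$. Labels have a pointwise product $\varphi\psi$, with unit $\mathbf 1$, and a convolution $\varphi*\psi$. We write $e_g$ for the indicator function of $g$, and
$$w_c=e_0+c\,e_1,\qquad B=w_1,\qquad(\sigma\psi)(x)=\psi(x+1).$$

Adjoin to $\mathbf{IF}$ a generator $1\to0$ for each label $\psi$. Write $\psi[\ell]$ for this generator applied to the form $\ell$. Thus $\psi[x]$ is a diagram, while $\psi(x)$ is a number. The two-legged spiders are
$$Z_\psi=(\psi\mu\otimes\mathrm{id})\circ(\mathrm{id}\otimes\delta\eta),\qquad X_\psi=(\psi\mu'\otimes\mathrm{id})\circ(\mathrm{id}\otimes\delta\eta).$$
Their weights are $\psi[x]\langle x=y\rangle$ and $\psi[x+y]$. The first is a green pre-phase in the sense of [10]. The second is a red pre-phase composed with the antipode, following the symmetric convention of [4].

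**Definition 3.1.** The PROP $\mathbf{ZX}_d$ has these generators, and satisfies (F), (H), the fusion laws
$$\varphi[x]\,\psi[x]=(\varphi\psi)[x],\quad \mathbf 1[x]=1,\quad \sum_t\varphi[x-t]\,\psi[t]=(\varphi*\psi)[x],\quad e_0[x]=\epsilon'(x),\tag{S}$$
and the *Euler rule*
$$Z_B\,X_\alpha Z_\beta X_\gamma=Z_B\,Z_\varphi X_\chi Z_\psi.\tag{E}$$
The rule (E) is imposed whenever
$$\sum_{t\in G}\alpha(x+t)\beta(t)\gamma(t+y)=\varphi(x)\chi(x+y)\psi(y)\qquad\text{for all }x\in\{0,1\},\ y\in G.$$

In the *standard model* the generating object is $k^d$, with basis indexed by $G$. The map $\delta$ copies basis vectors, $\mu'$ adds their indices, and $\epsilon,\eta'$ are the corresponding counit and unit. The other four maps are the transposes of these, and a label acts by $|x\rangle\mapsto\psi(x)$. All the equations hold. We obtain a morphism $[\![-]\!]:\mathbf{ZX}_d\to\mathbf{Qudit}_d$ to the PROP of linear maps between tensor powers of $k^d$. We call an equation *true* if it holds in this model.

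**Remark 3.2.** The map $Z_B$ projects onto the first two coordinates. For $d=2$ it would be the identity, and (E) would be the usual Euler equation with complex labels. As in that case, the rule applies to a generic left-hand side. Suppose the first two rows $r_0,r_1$ of $X_\alpha Z_\beta X_\gamma$ contain no zero. Choose $c$ with $c^d=\prod_y r_1(y)/r_0(y)$, and solve $c\,\sigma\chi/\chi=r_1/r_0$ for $\chi$. Then take $\varphi=w_c$ and $\psi=r_0/\chi$.

Note also that both colours share the same labels. In conventions where red labels are written in the Fourier basis, (S) includes the identification of each green state with the equal red state.

**Theorem 3.3.** *For every $d\ge3$, the interpretation $[\![-]\!]:\mathbf{ZX}_d\to\mathbf{Qudit}_d$ is an isomorphism of PROPs.*

Sections 4 to 8 prove this. Equations between weights there are equations of $\mathbf{ZX}_d$.

## 4 Classical Points and Splitting

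**Lemma 4.1.**

1. *The scalar $\psi[0]$ depends only on $\psi(0)$, and we denote it by that number. These scalars multiply as in $k$, and $(c\mathbf 1)[x]=c$.*
2. *$\psi[-x]=\check\psi[x]$, where $\check\psi(x)=\psi(-x)$.*
3. *The point $1:0\to1$ with weight $e_1[x]$ is a comonoid homomorphism, and $\psi[x+m]=(\sigma^m\psi)[x]$ for $m\in\mathbb Z$.*

*Proof.* 1. We have $\psi[0]=\sum_xe_0[x]\psi[x]=\sum_x(\psi(0)e_0)[x]$. Multiplicativity follows from (S), and so does $(c\mathbf 1)[x]=\sum_t\mathbf 1[x-t](ce_0)[t]=c$.

2\. Rule (E) with $\alpha=\mathbf 1$, $\beta=\psi$, $\gamma=e_0$ gives $B[x]\psi[-y]=B[x]\check\psi[y]$. Put $x=0$.

Now take $\alpha=e_0$, respectively $\gamma=e_0$, in (E) and use part 2. This shows that every true equation of either of the following shapes is derivable:
$$B[x]\,\beta[x]\,\gamma[y-x]=B[x]\,\varphi[x]\,\chi[x+y]\,\psi[y],\tag{E1}$$
$$B[x]\,\alpha[y-x]\,\beta[y]=B[x]\,\varphi[x]\,\chi[x+y]\,\psi[y].\tag{E2}$$

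3\. By (E1), $e_1[x]\langle x=y\rangle=e_1[x]e_1[y]$, so the point is copied by $\delta$. It is deleted by $\epsilon$, because $\sum_te_1[t]=(\mathbf 1*e_1)[0]=1$. Finally $\psi[x-1]=\sum_t\psi[x-t]e_1[t]=(\sigma^{-1}\psi)[x]$, and we iterate. ∎

From now on forms may have an integer constant term. For a list of variables $r$, put $Q(r)=\prod_jB[r_j]$. This weight is idempotent.

**Lemma 4.2 (Splitting).** *Let $\theta=r_1+\dots+r_{d-1}$. If $d$ is even, we may instead take $\theta=r_0+2r_1+\dots+2r_{d/2-1}$. There is a weight $W(r)=\prod_jw_{c_j}[r_j]$, with all $c_j\neq0$, such that every weight $f$ satisfies*
$$f(y)=\sum_rW(r)\,\langle y=\theta\rangle f(\theta),\qquad\sum_yf(y)=\sum_rW(r)f(\theta).$$
*In particular, $Q(r)f(\theta)=Q(r)g(\theta)$ implies $f=g$.*

*Proof.* It suffices to show $\sum_rW(r)\langle y=\theta\rangle=1$. Under convolution the labels form the ring $k[z]/(z^d-1)$, with $e_1=z$. For the first choice of $\theta$, factor
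$$\mathbf 1=1+z+\dots+z^{d-1}=\prod_j(1+c_jz)$$
and apply (S).

For the second choice, factor $\mathbf 1=(1+z)\prod_j(1+c_jz^2)$. By (E1),
$$B[x]\,e_0[y-x]=B[x]\,(e_0+e_2)[x+y]\,B[y].$$
Substituting $x=r$ and $y=u-r$ gives
$$\sum_rw_c[r]\langle u=2r\rangle=\big((e_0+e_2)(w_c*B)\big)[u]=(e_0+ce_2)[u].$$
Now (S) applies as before. ∎

## 5 Controlled Labels

Every nowhere-zero label $\varphi$ can be written as $\varphi=c\,\sigma\chi/\chi$ with $\chi$ nowhere zero, by taking $c^d=\prod_y\varphi(y)$. Given such a pair $(c,\chi)$, define
$$C_\varphi(x,y)=w_c[x]\,\chi[y+x]\,\chi^{-1}[y].$$
In the standard model this is $1$ if $x=0$, is $\varphi(y)$ if $x=1$, and is $0$ otherwise.

**Lemma 5.1.** *The weight $C_\varphi$ does not depend on the pair $(c,\chi)$, and*
$$C_\varphi(x,y)=w_c[x]\,\chi^{-1}[y+1-x]\,\chi[y+1].\tag{1}$$

*Proof.* Let $(c',\chi')$ be any pair for $\varphi$, possibly the same one. The equation
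$$w_{c'}[x]\,(\sigma\chi'^{-1})[y-x]=w_c[x]\,\chi[x+y]\,(\chi\cdot\sigma\chi')^{-1}[y]$$
is true, and has the shape (E1). Multiplying it by $\chi'[y+1]$ proves both claims. ∎

The definition and (S) now give
$$C_{\varphi\varphi'}=C_\varphi C_{\varphi'},\qquad C_{c\mathbf 1}(x,y)=w_c[x],\qquad C_\varphi(x,y+1)=C_{\sigma\varphi}(x,y),$$
$$C_\varphi(0,y)=1,\qquad C_\varphi(1,y)=\varphi[y],\qquad C_\varphi(x,0)=w_{\varphi(0)}[x].$$
Comparing the two expressions for $C_\varphi$ gives two more identities, valid for all nowhere-zero $\chi$ and $\varphi$:
$$B[x]\,\chi[y+x]\,\chi[y+1-x]=B[x]\,\chi[y]\,\chi[y+1],\tag{2}$$
$$C_\varphi(x,y)\,C_\varphi(1-x,y)=B[x]\,\varphi[y].\tag{3}$$

Since $\sum_rw_c[r]\chi[y+r]$ is a convolution, we also have $\sum_rC_\varphi(r,y)=(\mathbf 1+\varphi)[y]$. Let $\psi$ be any label, and let $\lambda\ne0$ not be a value of $\psi$. Then
$$\psi[y]=\lambda\sum_rC_\varphi(r,y),\qquad\text{where }\varphi=\psi/\lambda-\mathbf 1.\tag{4}$$

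The next lemma is the only further use we make of (E) beyond (E1) and (E2).

**Lemma 5.2.** *If $\varphi$ and $\mathbf 1+\varphi$ are nowhere zero, then*
$$B[x]\sum_tC_\varphi(t,y)\,B[x-t]=C_{\mathbf 1+\varphi}(x,y).$$

*Proof.* The equation is true, since $-1\notin\{0,1\}$ in $G$. Let $(c,\chi)$ and $(c',\chi')$ be pairs for $\varphi$ and $\mathbf 1+\varphi$. Expand the right side by (1), multiply by $\chi[y]$, and substitute $x=1-u$. These steps are reversible. As $B[1-v]=B[v]$, the equation becomes
$$B[u]\sum_tB[u+t]\,w_c[t]\,\chi[t+y]=B[u]\,(c'e_0+e_1)[u]\,\chi'^{-1}[u+y]\,(\chi\cdot\sigma\chi')[y].$$
This is an instance of (E). ∎

## 6 Orthogonal Bits

A *context* $\Gamma$ is a product of weights $B[\ell]$. Write $f\equiv g$ if $\Gamma f=\Gamma g$. A form $a$ is a *bit* in $\Gamma$ if $B[a]\equiv1$. We want to reason about several bits at once, although (E) involves only two variables. The tool for this is an ideal in a group ring.

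Consider the integral group ring of the additive group of all forms, in countably many variables. Write its basis as $\tau^\ell$, and put $\sigma=\tau^1$. For $p=\sum n_\ell\tau^\ell$ and a nowhere-zero label $\chi$, let $\chi^p=\prod_\ell(\chi^{n_\ell})[\ell]$. Thus $\chi^{\sigma p}=(\sigma\chi)^p$. Define the ideal
$$J_\Gamma=\{\,p\ :\ \chi^{\tau^\ell p}\equiv1\text{ for every form }\ell\text{ and every nowhere-zero }\chi\,\}.$$

**Lemma 6.1.** *Let $a,b$ be bits in $\Gamma$.*

1. *$(\tau^a-1)(\tau^a-\sigma)\in J_\Gamma$.*
2. *If the coefficients of $p$ sum to zero and $(\sigma-1)p\in J_\Gamma$, then $p\in J_\Gamma$.*
3. *If $\chi$ is nowhere zero and $\chi(0)\chi(2)=\chi(1)^2$, then $\chi(0)\,\chi[a+b]\equiv\chi[a]\,\chi[b]$.*
4. *If nowhere-zero labels $\chi,\tilde\chi$ agree on $\{0,1,2\}$, then $\chi[a+b]\equiv\tilde\chi[a+b]$.*

*Proof.* Part 1 restates (2). For part 2, write $\chi=c\,\sigma\chi'/\chi'$. The constant $c$ cancels, so $\chi^{\tau^\ell p}=\chi'^{\,\tau^\ell(\sigma-1)p}\equiv1$. Part 3 follows from the instance
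$$B[x]\,(B\chi)[y]=B[x]\,(\chi(0)\chi^{-1})[x]\,\chi[x+y]\,B[y]$$
of (E2). For part 4, apply part 3 to $\chi/\tilde\chi$. ∎

Call bits $a,b$ *orthogonal* if $(\tau^a-1)(\tau^b-1)\in J_\Gamma$. Explicitly, this says that $\chi[\ell+a+b]\,\chi[\ell]\equiv\chi[\ell+a]\,\chi[\ell+b]$ for all $\ell$ and all nowhere-zero $\chi$.

**Proposition 6.2.** *Two bits $a,b$ are orthogonal if and only if $a+b$ is a bit.*

*Proof.* Suppose $a+b$ is a bit, and let $p=(\tau^a-1)(\tau^b-1)$. By Lemma 6.1(1), both $\tau^a$ and $\tau^b$ act on $p$ as $\sigma$, modulo $J_\Gamma$. Multiplying the relation for $a+b$ by $p$ therefore gives
$$(\sigma^2-1)(\sigma^2-\sigma)p\in J_\Gamma.$$
Two applications of Lemma 6.1(2) yield $(\sigma+1)p\in J_\Gamma$. Hence $\chi^{\tau^\ell p}\equiv1$ whenever $\chi=\chi'\cdot\sigma\chi'$ for some nowhere-zero $\chi'$.

Solve this last equation for $\chi'$ recursively around $G$. If $d$ is odd, the cycle closes once $\chi'(0)$ is chosen as a suitable square root. So every $\chi$ has this form, and $p\in J_\Gamma$.

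If $d$ is even, the cycle closes exactly when $\prod_{x\text{ even}}\chi(x)=\prod_{x\text{ odd}}\chi(x)$. Call such a label *balanced*. Let $\chi$ be any nowhere-zero label. It suffices to prove $\chi^{\tau^yp}\equiv1$ for a fresh variable $y$. By Lemma 4.2 we may replace $y$ by $\theta=r_0+2r_1+\dots+2r_{d/2-1}$, and work in the context $\Gamma Q(r)$.

In this context $\tau^{2r_j}-1$ is congruent to $(\sigma+1)(\tau^{r_j}-1)$, so $\tau^\theta p$ is congruent to $\tau^{r_0}p$. The four forms occurring in $\tau^{r_0}p$ are
$$r_0+0,\qquad r_0+a,\qquad r_0+b,\qquad r_0+(a+b),$$
and each is a sum of two bits. By Lemma 6.1(4) we may change $\chi(3)$ freely, since $d\ge4$. Choose that value to make $\chi$ balanced. Then $\chi^{\tau^{r_0}p}\equiv1$, as required.

Conversely, suppose $a,b$ are orthogonal. Use (4) to write $B[u]=\lambda\sum_rw_c[r]F(u)$, where $r$ is fresh and $F(u)=\chi[u+r]\chi^{-1}[u]$. Since $B(0)=B(1)$, we have $\chi(0)\chi(2)=\chi(1)^2$. In the context $\Gamma B[r]$, Lemma 6.1(3) gives $F(a)\equiv F(0)\equiv F(b)$. Orthogonality gives $F(a+b)F(0)\equiv F(a)F(b)$. Thus $F(a+b)\equiv F(0)$, and summing over $r$ gives $B[a+b]\equiv B[0]=1$ in $\Gamma$. ∎

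**Corollary 6.3.** *If $a$, $a'$, $a''$, $a+a'$ and $a+a'+a''$ are bits, then so is $a'+a''$.*

*Proof.* Put $p=\tau^a-1$, $p'=\tau^{a'}-1$ and $p''=\tau^{a''}-1$. By Proposition 6.2, both $pp'$ and $(p+p'+pp')p''$ lie in $J_\Gamma$. Multiplying the second by $p'$ shows that $p'^2p''\in J_\Gamma$. By Lemma 6.1(1), $p'^2$ is congruent to $(\sigma-1)p'$. Lemma 6.1(2) then gives $p'p''\in J_\Gamma$, and Proposition 6.2 applies again. ∎

## 7 The Ring of Controlled Monomials

Fix variables $x=(x_1,\dots,x_n)$. A *monomial* is a family $M=(\varphi_\ell)_{\ell\in\mathbb Z^n}$ of nowhere-zero labels, all but finitely many equal to $\mathbf 1$. Monomials form an abelian group $\mathcal M$. Identifying $\ell$ with a linear form in $x$, we define the weight of $M$, its value at a point $z\in\{0,1\}^n$, and its controlled version:
$$M[x]=\prod_\ell\varphi_\ell[\ell],\qquad M(z)=\prod_\ell\varphi_\ell(\ell(z)),\qquad C_M(t)=B[t]\,Q(x)\prod_\ell C_{\varphi_\ell}(t,\ell).$$
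Then $C_{MM'}=C_MC_{M'}$ and $C_M(1)=Q(x)M[x]$. By Lemma 4.1, every product of nowhere-zero labels at forms in $x$ is the weight of a monomial.

Let $\mathcal C$ be the set of weights $u$ in $(t,x)$ with $u=B[t]Q(x)u$. We display only the argument $t$. Define
$$(u\boxplus u')(t)=B[t]\sum_au(a)\,u'(t-a),\qquad o=Q(x)\,e_0[t].$$

**Lemma 7.1.** *$(\mathcal C,\boxplus,o)$ is a commutative monoid, and multiplication by $C_M$ is an action of $\mathcal M$ on it by automorphisms.*

*Proof.* Commutativity is a change of variable, and the unit law is immediate. With $a''=t-a-a'$, the two bracketings of $u\boxplus u'\boxplus u''$ are
$$\sum_{a,a'}B[t]\,B[a+a']\,u(a)u'(a')u''(a''),\qquad\sum_{a,a'}B[t]\,B[a'+a'']\,u(a)u'(a')u''(a'').$$
By Corollary 6.3, either of the factors $B[a+a']$ and $B[a'+a'']$ may be inserted in the presence of the other. So the two sums agree.

In the sum defining $u\boxplus u'$, the forms $a$, $t-a$ and $t$ are bits, so $a$ and $t-a$ are orthogonal. Write $w_c=B\kappa$ with $\kappa$ nowhere zero, so that $\kappa(0)=1$. Applying orthogonality to $\kappa$ and $\chi$ gives
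$$C_\varphi(t,\ell)\equiv C_\varphi(a,\ell)\,C_\varphi(t-a,\ell).$$
Hence $C_M(u\boxplus u')=C_Mu\boxplus C_Mu'$. Finally $C_Mo=o$, because $C_\varphi(0,\ell)=1$. ∎

Let $V$ be the submonoid generated by the $C_M$. Since $B\cdot(w_1*w_{-1})=B\cdot(e_0-e_2)=e_0$, the constant monomials $\pm1$ satisfy $C_1\boxplus C_{-1}=o$. Therefore $V$ is an abelian group. It is a $\mathbb Z[\mathcal M]$-module generated by $C_1$, so it is identified with a quotient ring $R$ of $\mathbb Z[\mathcal M]$. Under this identification $M$ corresponds to $C_M$, and $+$ to $\boxplus$.

**Proposition 7.2.** *If $\sum_in_iM_i(z)=0$ for every $z\in\{0,1\}^n$, where $n_i\in\mathbb Z$, then $\sum_in_iM_i=0$ in $R$.*

*Proof.* Let $j_\ell(\varphi)\in R$ be the monomial with $\varphi$ in position $\ell$ and $\mathbf 1$ elsewhere. We first show that $j_\ell$ extends to a ring homomorphism $k^G\to R$.

The map $j_\ell$ is multiplicative, and $j_\ell(-\mathbf 1)=-1$. Lemma 5.2 says that $j_\ell(\varphi)+1=j_\ell(\varphi+\mathbf 1)$. Hence $j_\ell(\varphi)+j_\ell(\varphi')=j_\ell(\varphi+\varphi')$ whenever all three labels are nowhere zero.

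Suppose nowhere-zero labels satisfy $\varphi_1+\dots+\varphi_m=0$. Choose $\lambda\in k$ so that $\lambda\mathbf 1+\varphi_1+\dots+\varphi_i$ is nowhere zero for all $0\le i\le m$. Adding one term at a time gives $j_\ell(\lambda\mathbf 1)+\sum_ij_\ell(\varphi_i)=j_\ell(\lambda\mathbf 1)$. So $j_\ell$ respects all additive relations among nowhere-zero labels. These labels generate $k^G$ additively, so the extension exists.

The $j_\ell$ all agree on constants. Thus $R$ is a $k$-algebra, generated by the idempotents $j_\ell(e_g)$. In such an algebra the $k$-algebra homomorphisms to $k$ separate elements. Indeed, a nonzero element is a linear combination of nonzero orthogonal idempotents, one of which, say $\pi$, has nonzero coefficient. The quotient by a maximal ideal containing $1-\pi$ is a field generated over $k$ by idempotents. It therefore equals $k$, and the element survives in it.

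It remains to show that every such homomorphism $h$ is evaluation at a point of $\{0,1\}^n$. Each $hj_\ell:k^G\to k$ is evaluation at some $v(\ell)\in G$. We have $v(0)=0$, because $C_\varphi(t,0)=w_{\varphi(0)}[t]$. Apply (2), with the bit $x_i$, to the two factors $\chi[y+t]$ and $\chi^{-1}[y]$ of $C_\varphi(t,y)$. This gives
$$j_{\ell+x_i}(\varphi)\,j_{\ell-x_i}(\sigma\varphi)=j_\ell(\varphi)\,j_\ell(\sigma\varphi).$$
Apply $h$ and let $\varphi$ vary. We obtain an equality of multisets
$$\{v(\ell+x_i),\ v(\ell-x_i)+1\}=\{v(\ell),\ v(\ell)+1\}.$$

So $D_i(\ell)=v(\ell+x_i)-v(\ell)$ lies in $\{0,1\}$, and $D_i(\ell)=D_i(\ell-x_i)$. It follows that $v(\ell+mx_j)=v(\ell)+mD_j(\ell)$ for all $m\in\mathbb Z$, and hence
$$D_i(\ell+mx_j)=D_i(\ell)+m\big(D_j(\ell+x_i)-D_j(\ell)\big).$$
The bracket is $0$ or $\pm1$. If it were nonzero, the left side would take all $d\ge3$ values of $G$ as $m$ varies, which is impossible. So each $D_j$ is a constant $z_j\in\{0,1\}$. Then $v(\ell)=\ell(z)$, and $h(M)=M(z)$ for every monomial $M$. ∎

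## 8 Completeness

**Lemma 8.1.** *Every nowhere-zero function on $\{0,1\}^n$ is the value of a monomial.*

*Proof.* On this set $\varphi(\ell(z))^{z_i}=c^{z_i}\chi(\ell(z)+z_i)/\chi(\ell(z))$. So if $F$ is the value of a monomial, then so is $F^{z_i}$. Starting from constants we obtain all functions $\lambda^{z_{i_1}\cdots z_{i_m}}$ with $\lambda\ne0$. By Möbius inversion these generate the group of nowhere-zero functions. ∎

**Lemma 8.2.** *Let $M$ be a monomial in $(x,r)$, where $r$ is a single variable. The weight*
$$Q(x)\sum_rB[r]\,M[x,r]$$
*depends only on the function $z\mapsto M(z,0)+M(z,1)$ on $\{0,1\}^n$. If that function is the value of a monomial $N$, then the weight equals $Q(x)N[x]$.*

*Proof.* We first claim that, for nowhere-zero $\varphi$ and $m\in\mathbb Z$,
$$B[r]\,\varphi[\ell+mr]=C_{\sigma^m\varphi}(r,\ell)\,C_\varphi(1-r,\ell).\tag{5}$$
Let $g=(\sigma^m-1)/(\sigma-1)\in\mathbb Z[\sigma^{\pm1}]$. Modulo $J_{B[r]}$, the element $\tau^r$ acts on $\tau^r-1$ as $\sigma$, so $\tau^{mr}-1$ is congruent to $g\cdot(\tau^r-1)$. Let $\chi$ be the product of powers of translates of $\varphi$ specified by $g$. Then $\sigma\chi/\chi=\sigma^m\varphi/\varphi$, and
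$$B[r]\,\varphi[\ell+mr]\,\varphi^{-1}[\ell]=B[r]\,\chi[\ell+r]\,\chi^{-1}[\ell]=C_{\sigma^m\varphi/\varphi}(r,\ell).$$
Multiplying by (3) proves (5).

Let $M_0$ and $M_1$ be the monomials in $x$ obtained from $M$ by setting $r=0$ and $r=1$. Applying (5) to each factor of $M$ gives
$$Q(x)\sum_rB[r]M[x,r]=\sum_rC_{M_1}(r)\,C_{M_0}(1-r)=(C_{M_1}\boxplus C_{M_0})(1).$$
Both assertions now follow from Proposition 7.2. ∎

*Proof of Theorem 3.3.* By bending wires it suffices to treat weights. Let $f$ be a weight in $x=(x_1,\dots,x_n)$. By Section 2 it is a sum, over some internal variables, of a product of labels at forms. Rewrite each label using (4), and each internal variable using Lemma 4.2. This gives
$$f=\sum_{r_1,\dots,r_m}Q(r)\,M[x,r]$$
for a monomial $M$.

We would like to remove the sums one at a time by Lemma 8.2, but the partial sums might have zeros. To avoid this, choose a function $K$ on $\{0,1\}\times\{0,1\}^m$ with $K(0,\rho)+K(1,\rho)=1$. We require that $K$, and all the partial sums
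$$\sum_{\rho_{i+1},\dots,\rho_m\in\{0,1\}}K(\zeta,\rho)\,M(z,\rho)\qquad(0\le i\le m),$$
be nonzero for all binary values of the remaining arguments. Each of these finitely many numbers is a non-constant affine function of the parameters $K(0,\rho)$, because $M$ has no zeros. As $k$ is infinite, such a $K$ exists.

By Lemma 8.1 we may regard $K$ as a monomial. By Lemma 8.2, $Q(r)=Q(r)\sum_aB[a]K[a,r]$ for a fresh variable $a$. Insert this into $Q(x)f$. Lemmas 8.1 and 8.2 now remove $r_m,\dots,r_1$ in turn, leaving
$$Q(x)f=Q(x)\sum_aB[a]\,N[x,a]$$
for a monomial $N$. By soundness, $N(z,0)+N(z,1)=[\![f]\!](z)$. So by Lemma 8.2, *the weight $Q(x)f$ depends only on the values of $[\![f]\!]$ on $\{0,1\}^n$.*

Now let $[\![f]\!]=[\![g]\!]$. Substitute for each variable a sum $\theta$ of $d-1$ fresh variables. The resulting weights have the same interpretation, so they become equal after multiplication by $Q$. Lemma 4.2, applied to each variable, gives $f=g$. Thus $[\![-]\!]$ is faithful.

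For fullness, every function on a cube $\{0,1\}^m$ is a sum of two nowhere-zero functions. By Lemma 8.1 it is therefore the restriction of some $[\![\sum_aB[a]N[r,a]]\!]$. Given $F:G^n\to k$, apply this to $F(\theta_1,\dots,\theta_n)$. The first formula of Lemma 4.2, read in the standard model, then expresses $F$ by a diagram. ∎

## 9 Hadamard Transforms and Unitary Phases

In this section $k=\mathbb C$. The first consequence concerns two features that usually have to be postulated.

**Corollary 9.1.** *In $\mathbf{ZX}_d$ the following hold.*

1. *There are enough set-like elements in the sense of [10]: morphisms $1\to m$ that agree on the $d$ classical points are equal.*
2. *Let $q(x)=\exp(\pi i\,x(x+d)/d)$. Then $H=d^{-1/2}Z_{\bar q}X_qZ_{\bar q}$ denotes the Hadamard transform, and its colour change laws are derivable.*

*Proof.* The label $q$ is well defined on $G$, and $q(x+y)/(q(x)q(y))=e^{2\pi ixy/d}$. Both statements hold in the standard model, so Theorem 3.3 applies. ∎

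The original qudit ZX-calculus, like the theories of [10], allows only unitary phases. Call $\psi$ a *phase label* if $Z_\psi$ or $X_\psi$ is unitary. Call a diagram a *forest* if its underlying undirected graph has no cycle.

**Corollary 9.2.** *Let $d\ge3$, and consider diagrams built from the generators of $\mathbf{IF}$ and phase labels. Every true equation between them follows from (F), (H), and true equations between forests with at most two open ends.*

*Proof.* We first show that every label is the value of a forest with one end. Closed trees $\sum_x\alpha[x]$, with $|\alpha|=\mathbf 1$, give all scalars of modulus at most $d$. Their products give all scalars. So the values of forests with one end are closed under product, convolution and rescaling. They are also closed under translation, since each $e_g$ is a phase label.

Let $h_\lambda$ take the value $\lambda$ at $0$ and the value $1$ elsewhere. Let $L$ be the set of $\lambda$ for which $h_\lambda$ is the value of a forest. It contains the unit circle and is closed under products. When the denominator below is nonzero,
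$$h_\lambda*h_{\lambda'}=(d-2+\lambda+\lambda')\,h_\nu,\qquad\nu=\frac{d-1+\lambda\lambda'}{d-2+\lambda+\lambda'}.$$
Taking $\lambda'=\bar\lambda$ on the unit circle near $1$ puts an interval $[1,1+\varepsilon)$ in $L$, and hence all of $[1,\infty)$. Taking $\lambda'=-1$ and $1\le\lambda\le d-1$ adds $[0,1]$. Thus $L=\mathbb C$. Every label is a product of translates of the $h_\lambda$, which proves the claim.

Choose such a forest for each label, letting phase labels represent themselves. Under this replacement (S) and (E) become true equations between forests with at most two ends. So any derivation in $\mathbf{ZX}_d$ translates into a derivation of the required kind. ∎

Finally, the Euler rule cannot simply be dropped. The proof is in Appendix A.

**Proposition 9.3.** *For every $d\ge3$, the rules (F), (H) and (S) alone are incomplete over $\mathbb C$.*

## 10 Conclusions and future work

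In every dimension $d\ge3$, the equations of two interacting Frobenius algebras and their labels fall short of full multilinear algebra by a single law on one wire. The proof also explains the role of that law. Its simplest cases make controlled labels well defined (Lemma 5.1), and one further case makes them add correctly (Lemma 5.2).

**Comparison to the qubit calculus.** Vilmart's system [19] has a Hadamard generator and a colour change rule, and its completeness is proved by deriving an earlier axiomatisation. Here both are redundant. The reason is that for $d\ge3$ the red addition, restricted to $\{0,1\}$, is already the W-algebra. For $d=2$ it is exclusive-or instead, and our proof does not apply.

**Comparison to other qudit calculi.** One can manufacture a complete rule set in Z and X alone by encoding the W-node and transcribing the axioms of [9] or [16]. Theorem 3.3 shows that all such axioms follow from (F), (H), (S) and (E). Among the sixteen rules of [15], the rule (PA) is our convolution law, and (PC) is close in spirit to (E1) and (E2). We need no counterpart of their W-bialgebra rule, and no change of dimension.

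**Further work.** Three questions remain open. We do not know whether the same axioms are complete for $d=2$. We have treated only the cyclic group, while strongly complementary pairs exist for every finite abelian group. Lastly, the forests in Corollary 9.2 may denote non-unitary maps, and we have not shown that the relations among one-qudit unitaries suffice on their own.

## References

1. E. Agnew, L. Yeh, R. Yeung. Algebraic structure of quantum controlled states and operators. arXiv:2603.13454.
2. N. de Beaudrap, R. D. P. East. Simple qudit ZX and ZH calculi, via integrals. arXiv:2304.03310.
3. C. Blake. A complete equational presentation of qudit circuits via polycontrolled PROPs. arXiv:2602.09873.
4. R. I. Booth, T. Carette. Complete ZX-calculi for the stabiliser fragment in odd prime dimensions. MFCS 2022.
5. F. Bonchi, P. Sobociński, F. Zanasi. Interacting Hopf algebras. arXiv:1403.7048.
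6. B. Coecke, R. Duncan. Interacting quantum observables: categorical algebra and diagrammatics. *New J. Phys.* 13, 043016, 2011.
7. B. Coecke, A. Kissinger. The compositional structure of multipartite quantum entanglement. ICALP 2010.
8. B. Coecke, Q. Wang. ZX-rules for 2-qubit Clifford+T quantum circuits. Reversible Computation 2018.
9. M. de Visme, R. Vilmart. Minimality in finite-dimensional ZW-calculi. CSL 2025. arXiv:2401.16225.
10. R. Duncan, K. Dunne. Interacting Frobenius algebras are Hopf. LICS 2016. arXiv:1601.04964.
11. A. Hadzihasanovic, K. F. Ng, Q. Wang. Two complete axiomatisations of pure-state qubit quantum computing. LICS 2018.
12. E. Jeandel, S. Perdrix, R. Vilmart. Completeness of the ZX-calculus. arXiv:1903.06035.
13. E. Jeandel, S. Perdrix, R. Vilmart. A generic normal form for ZX-diagrams and application to the rational angle completeness. arXiv:1805.05296.
14. S. Lack. Composing PROPs. *Theory Appl. Categ.* 13, 147–163, 2004.
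15. B. Poór, R. A. Shaikh, Q. Wang. ZX-calculus is complete for finite-dimensional Hilbert spaces. arXiv:2405.10896.
16. B. Poór, Q. Wang, R. A. Shaikh, L. Yeh, R. Yeung, B. Coecke. Completeness for arbitrary finite dimensions of ZXW-calculus, a unifying calculus. LICS 2023. arXiv:2302.12135.
17. C. Schröder de Witt, V. Zamdzhiev. The ZX-calculus is incomplete for quantum mechanics. QPL 2014.
18. H. K. Stoltz, R. Vilmart. Minimality of the pure qubit ZX calculus. arXiv:2608.14872.
19. R. Vilmart. A near-minimal axiomatisation of ZX-calculus for pure qubit quantum mechanics. LICS 2019. arXiv:1812.09114.
20. Q. Wang. Qutrit ZX-calculus is complete for stabilizer quantum mechanics. arXiv:1803.00696.

## A Models without the Euler Rule

*Proof of Proposition 9.3.* We show that the true equation
$$e_1[x]\,\langle x=y\rangle=e_1[x]\,e_1[y]\tag{6}$$
does not follow from (F), (H) and (S).

A derivation would involve finitely many labels, with entries in a finitely generated subring of $\mathbb C$. That ring maps to $\overline{\mathbb F}_q$ for all but finitely many primes $q$, and the derivation would map to a derivation over $\overline{\mathbb F}_q$. So it suffices to give a countermodel over $\overline{\mathbb F}_q$ for infinitely many $q$. We use the primes $q\equiv1$ modulo $|\mathbb Z_d^\times|$.

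Let $A$ be the product, over the maximal prime powers $p^e$ dividing $d$, of the Galois rings of degree $q$ over $\mathbb Z_{p^e}$. It has a Frobenius automorphism of order $q$, with fixed ring $\mathbb Z_d$. Let $N$ be the associated norm, and let $U$ be the group of units of norm $1$. For $a\in\mathbb Z_d^\times$ we have $N(a)=a^q=a$.

Each $U$-orbit in $A$ contains exactly one element of $\mathbb Z_d$. This can be checked in a single factor. A nonzero element is $p^iu$ with $u$ a unit, and it lies in the orbit of $p^iN(u)$. If $p^ia$ and $p^ia'$ lie in one orbit, with $a,a'\in\mathbb Z_{p^e}^\times$, then taking norms gives $a\equiv a'$ modulo $p^{e-i}$.

Let $\nu:A\to\mathbb Z_d$ send each element to the representative of its orbit. This map is invariant under $U$ and under Frobenius, and $\nu^{-1}(0)=\{0\}$.

Interpret $\mathbf{IF}$ in the group algebra of $(A,+)$ over $\overline{\mathbb F}_q$, and interpret each label $\psi$ as $\psi\circ\nu$. Only the convolution law needs checking. The sum
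$$\sum_{x+y=z}\varphi(\nu x)\,\psi(\nu y)$$
is $U$-invariant in $z$, so we may take $z\in\mathbb Z_d$. Frobenius then permutes its terms. Orbits of size $q$ contribute zero, and the fixed terms give $(\varphi*\psi)(z)$. Hence (F), (H) and (S) hold. But $\nu^{-1}(1)=U$ has more than one element, so (6) fails. ∎
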